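\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newcommand{\SP}{\mathscr{P}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
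\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{Automorphisms of $\Sym(\mu)/\Sym_\kappa(\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an uncountable cardinal, let $\kappa\le\mu$ be infinite, and let $\Sym_\kappa(\mu)$ be the group of permutations of $\mu$ which move fewer than $\kappa$ points. We prove in ZFC that, unless $\kappa=\mu$ is a strong limit cardinal, the outer automorphism group of $\Sym(\mu)/\Sym_\kappa(\mu)$ is infinite cyclic for $\kappa=\aleph_0$ and trivial for $\kappa>\aleph_0$. This is optimal: if $V=L$, then every one of the excluded groups has outer automorphisms. On the other hand, $\Sym(\kappa)/\Sym_\kappa(\kappa)$ has no outer automorphisms if there is a strongly compact cardinal strictly between $\cf\kappa$ and $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

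For infinite cardinals $\kappa\le\mu$, let $G_\kappa(\mu)$ be the quotient of the symmetric group $\Sym(\mu)$ by the subgroup $\Sym_\kappa(\mu)$ of permutations moving fewer than $\kappa$ points. Call an automorphism of $G_\kappa(\mu)$ trivial if it is conjugation by a bijection between two subsets of $\mu$ whose complements have cardinality less than $\kappa$. In 1934, Reinhold Baer \cite{Baer} showed that the groups $\Sym_\kappa(\mu)$ and the alternating group are the only nontrivial proper normal subgroups of $\Sym(\mu)$. That an infinite symmetric group has only inner automorphisms goes back to J\'ozef Schreier and Stanis{\l}aw Ulam \cite{SU}. Sixty years later, John Truss \cite{Truss} proved that every automorphism of $G_\omega(\omega)$ is trivial, so that its outer automorphism group is $\ZZ$; see also Alperin, Covington and Macpherson \cite{ACM}.\footnote{See \cite[Remark 11.A.6]{Cornulier} and \cite[\S2]{FGVV} for the status of the proof in \cite{ACM}.}

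The problem of finding the automorphisms of the other quotients appears to have remained open, and we know of no uncountable $\mu$ and no $\kappa$ for which it had been solved. The first order theory of these groups was analyzed by Shelah and Truss \cite{ST}. The group $G_\kappa(\mu)$ acts on the Boolean algebra $\SP(\mu)/\SI_\kappa$ of subsets of $\mu$ modulo those of cardinality less than $\kappa$, and Rubin's reconstruction theorem \cite{Rubin} identifies $\Aut(G_\kappa(\mu))$ with the normalizer of $G_\kappa(\mu)$ in the automorphism group of this algebra. Rigidity theorems for the algebra therefore give consistency results for the group. Larson and McKenney \cite{LM} proved such a theorem from Martin's Axiom, and Kellner, Shelah and T\u anasie \cite{KST} extended it. This route cannot give a general theorem of ZFC, since the algebras can have nontrivial automorphisms; see Kellner and Shelah \cite{KS} and Po\'or and Zhang \cite{PZ}.

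We prove in ZFC (Theorem \ref{thm:main}) that every automorphism of $G_\kappa(\mu)$ is trivial unless $\kappa=\mu$ is a strong limit cardinal. For example, $\Out(G_\omega(\mu))\cong\ZZ$ for every uncountable $\mu$, and the simple group $G_\kappa(\kappa)$ has only inner automorphisms for every successor cardinal $\kappa$. We then show (Theorem \ref{thm:outer}) that if $\kappa$ is an uncountable strong limit cardinal, $2^\kappa=\kappa^+$, and either $\kappa$ is regular or $\square_\kappa$ holds, then $\Out(G_\kappa(\kappa))$ has cardinality $2^{\kappa^+}$. So in $L$ the quotients with nontrivial automorphisms are exactly the simple ones at uncountable limit cardinals. Finally (Theorem \ref{thm:compact}), $G_\kappa(\kappa)$ has only inner automorphisms if some strongly compact cardinal lies strictly between $\cf\kappa$ and $\kappa$.

Our starting point is the device of Larson and McKenney \cite[proof of Theorem 3.4]{LM}. One labels points by subsets of a cardinal $\nu$, applies the automorphism to the $\nu$ coordinate sets of the labelling, and reads off a second labelling from their images. In \cite{LM} the labelling is injective, and a local triviality hypothesis is used to see that matching the labels recovers the automorphism. We use each label $\kappa$ times. The permutations which preserve the labelling then determine all unions of its fibers, and this replaces the local hypothesis.

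Section \ref{sec:prelims} translates the problem into one about Boolean algebras. Section \ref{sec:partitions} contains the labelling argument, which handles regular $\kappa=\mu$. In Section \ref{sec:nonsimple} we deduce the case $\kappa<\mu$, and in Section \ref{sec:singular} we extend the labelling argument to singular cardinals. Outer automorphisms are constructed in Section \ref{sec:outer}, and Section \ref{sec:compact} deals with strongly compact cardinals. Section \ref{sec:questions} records two questions.

\subsection{Notation}

Throughout, $\kappa$ is an infinite cardinal. A set is \emph{small} if it has cardinality less than $\kappa$, and \emph{large} otherwise. \emph{Almost everywhere} means outside a small set. For a large set $X$ we put
\[
 \SB_\kappa(X)=\SP(X)/\SI_\kappa,\qquad G_\kappa(X)=\Sym(X)/\Sym_\kappa(X),
\]
and we usually omit the subscript. Equivalence classes in both quotients are denoted by square brackets. We write $f(A)$ for the image of $A\cap\dom f$ under $f$, and $\supp g$ for the set of points moved by a permutation $g$. Permutations act on the left.

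\section{Preliminaries}\label{sec:prelims}

An \emph{almost injection} from $X$ to $Y$ is an injection into $Y$ defined almost everywhere on $X$. It is an \emph{almost bijection} if its range has small complement in $Y$. An almost injection $f$ \emph{induces} the map $[A]\mapsto[f(A)]$ from $\SB(X)$ to $\SB(Y)$. The following fact is standard.

\begin{lemma}\label{lemma:agree}
Two almost injections which induce the same map agree almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $f$ and $f'$ are defined and different at every point of a large set $D$. Join $x,y\in D$ if $f(x)=f'(y)$ or $f(y)=f'(x)$. This graph has no loops and has degree at most $2$. So it is $3$-colorable and has a large independent set $C$. Then $f(C)$ and $f'(C)$ are large and disjoint.
\end{proof}

We may therefore regard $G(X)$ as a group of automorphisms of $\SB(X)$. For large $A\subseteq X$, we identify $\SB(A)$ with the ideal below $[A]$, and $G(A)$ with a subgroup of $G(X)$. This subgroup consists of exactly those $[g]$ which fix everything below $[X\sm A]$. Indeed, by Lemma \ref{lemma:agree} such a $g$ moves only a small set of points outside $A$, and this can be corrected by a permutation of small support.

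\begin{definition}
Let $\pi\colon\SB(X)\to\SB(Y)$ be an isomorphism. We say that $\pi$ is \emph{normalizing} if $\pi G(X)\pi^{-1}=G(Y)$. It is \emph{trivial on} a large set $A\subseteq X$ if its restriction to $\SB(A)$ is induced by an almost injection from $A$ to $Y$, and \emph{trivial} if it is trivial on $X$.
\end{definition}

The description of $G(A)$ above shows that trivial isomorphisms are normalizing. It also shows that if $\pi$ is normalizing, $A$ is large and $\pi[A]=[A']$, then the restriction $\SB(A)\to\SB(A')$ is normalizing.

A group of automorphisms of a Boolean algebra \emph{has many involutions} if for each $a\ne0$ it contains an element of order $2$ which fixes everything disjoint from $a$. We use the following form of Rubin's theorem.

\begin{theorem}[{\cite[384D]{Fremlin}; cf.\ \cite{Rubin}}]\label{thm:rubin}
Let $G_1$ and $G_2$ be groups of automorphisms of complete Boolean algebras $\SB_1$ and $\SB_2$, each with many involutions. Then every isomorphism $G_1\to G_2$ is conjugation by a unique isomorphism $\SB_1\to\SB_2$.
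\end{theorem}

\begin{lemma}\label{lemma:reconstruct}
Every isomorphism $G_\kappa(X)\to G_{\kappa'}(Y)$ is conjugation by a unique isomorphism $\SB_\kappa(X)\to\SB_{\kappa'}(Y)$.
\end{lemma}

\begin{proof}
Every large set is the support of an involution, so Theorem \ref{thm:rubin} applies to the actions on the completions of the two algebras. By Lemma \ref{lemma:agree}, the largest element of the completion below which $[g]$ fixes everything is $[X\sm\supp g]$. Every element of $\SB_\kappa(X)$ has this form. The same holds for $Y$, so the isomorphism of the completions carries $\SB_\kappa(X)$ onto $\SB_{\kappa'}(Y)$.
\end{proof}

Thus $G(X)$ has trivial center, and $\Aut(G(X))$ is the group of normalizing automorphisms of $\SB(X)$.

\begin{remark}\label{rem:index}
If $\kappa$ is uncountable, then every almost bijection agrees almost everywhere with a bijection, since by shrinking its domain we can make the complements of its domain and range equinumerous. In this case the trivial automorphisms of $G(X)$ are the inner ones. If $\kappa=\aleph_0$, then the index $|X\sm\dom f|-|X\sm\ran f|$ defines a homomorphism from the group of trivial automorphisms onto $\ZZ$, with kernel $G(X)$.
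\end{remark}

\begin{lemma}\label{lemma:homogeneous}
Let $\pi\colon\SB(X)\to\SB(Y)$ be normalizing, and let $A\subseteq X$ be large.
\begin{enumerate}
\item If $\pi[A]=[A']$, then $|A|=|A'|$.
\item If $\pi$ is trivial on $A$, then it is trivial on every large set of cardinality at most $|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be large with $|C|\le|A|$. Split $C$ into sets $C_0,C_1$ of cardinality $|C|$, and choose $A_0\subseteq A$ with $|A_0|=|C|$ and $|A\sm A_0|=|A|$. The complements of these three sets have cardinality $|X|$, so there are $g_0,g_1\in\Sym(X)$ with $g_i(A_0)=C_i$.

It follows that, for large $A$ and $C$, we have $|C|\le|A|$ if and only if $[C]$ lies below the join of two $G(X)$-translates of $[A]$. So $\pi$ induces an order isomorphism from the set of cardinals in $[\kappa,|X|]$ to the set of cardinals in $[\kappa,|Y|]$. It must be the identity, which gives (1).

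For (2), the formula $\pi=(\pi[g_i]\pi^{-1})\,\pi\,[g_i]^{-1}$ shows that $\pi$ is trivial on each $C_i$. The ranges of the two witnesses have small intersection. After we discard a small set, their union witnesses triviality on $C$.
\end{proof}

\section{Partitions}\label{sec:partitions}

\begin{definition}
For a function $t$ with domain $X$, let
\begin{align*}
 K(t)&=\set{[g]\in G(X)}{t\circ g=t\text{ almost everywhere}},\\
 \Sigma(t)&=\set{[t^{-1}(S)]}{S\subseteq\ran t}.
\end{align*}
A normalizing isomorphism $\pi\colon\SB(X)\to\SB(Y)$ \emph{transports} $t$ if there is a function $t'$ with domain $Y$ such that $\pi K(t)\pi^{-1}=K(t')$.
\end{definition}

\begin{lemma}\label{lemma:fixed}
The elements of $\SB(X)$ fixed by all of $K(t)$ are exactly those of $\Sigma(t)$.
\end{lemma}

\begin{proof}
The elements of $\Sigma(t)$ are clearly fixed. Suppose that $[A]$ is fixed. In each fiber $F$ of $t$, exchange the smaller of $F\cap A$ and $F\sm A$ (either one, in case of a tie) with a subset of the other. This defines a permutation $g$ with $t\circ g=t$ and $g(A)\sd A=\supp g$. Hence the union $E$ of the smaller parts is small, and $A\sd E$ is a union of fibers.
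\end{proof}

The next lemma shows that it is enough to transport one suitable function.

\begin{lemma}\label{lemma:transport}
Suppose that $|X|=\kappa$ and that $t$ is a function on $X$ with $\kappa$ many fibers, all of them large. Then every normalizing isomorphism $\pi\colon\SB(X)\to\SB(Y)$ which transports $t$ is trivial.
\end{lemma}

\begin{proof}
Let $t'$ be as in the definition, and let $T=\ran t$. By Lemma \ref{lemma:fixed}, $\pi$ maps $\Sigma(t)$ onto $\Sigma(t')$. Since the fibers of $t$ are large, $\Sigma(t)\cong\SP(T)$. So both algebras are atomic.

A large union of small fibers can be split into two large unions of fibers. This is clear if there are at least $\kappa$ fibers. Otherwise $\kappa$ is singular and the cardinalities of the fibers are cofinal in $\kappa$, and we divide a cofinal increasing sequence of them alternately. Therefore every atom of $\Sigma(t')$ is the class of a single large fiber. Renaming the values of $t'$, we may assume that $\pi[t^{-1}(\{a\})]=[t'^{-1}(\{a\})]$ for all $a\in T$. Then
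\[
 \pi[t^{-1}(S)]=[t'^{-1}(S)]\qquad\text{for all }S\subseteq T,
\]
since the two sides lie above the same atoms of $\Sigma(t')$.

Let $A$ contain exactly one point of each fiber of $t$, and choose $A'\subseteq t'^{-1}(T)$ with $\pi[A]=[A']$. Define $h\colon A'\to A$ by $t(h(y))=t'(y)$. Every $C\subseteq A$ is equal to $A\cap t^{-1}(t(C))$, so $\pi[C]=[h^{-1}(C)]$.

As in \cite[Lemma 2.2]{LM}, $h$ restricts to an almost bijection. Indeed, $A\sm\ran h$ is small because $\pi$ is injective. Let $D$ be the set of points with more than one preimage, let $D'$ contain one preimage of each, and choose $C\subseteq A$ with $[h^{-1}(C)]=[D']$. Then both $D\cap C$ and $D\sm C$ are small. So $D$ is small, and so is $h^{-1}(D)$, as its class is $\pi[D]$. Thus $\pi$ is trivial on $A$. Since $|A|=|X|$, Lemma \ref{lemma:homogeneous} completes the proof.
\end{proof}

We now apply the labelling device of \cite{LM}.

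\begin{theorem}\label{thm:regular}
Suppose that $\kappa$ is regular and not a strong limit cardinal, and that $|X|=\kappa$. Then every normalizing isomorphism $\pi\colon\SB(X)\to\SB(Y)$ is trivial.
\end{theorem}

\begin{proof}
Fix $\nu<\kappa$ with $2^\nu\ge\kappa$, and a function $t\colon X\to\SP(\nu)$ with $\kappa$ many fibers, all large. For $\xi<\nu$ let $R_\xi=\set{x}{\xi\in t(x)}$, and choose $R'_\xi\subseteq Y$ with $\pi[R_\xi]=[R'_\xi]$. Put $t'(y)=\set{\xi<\nu}{y\in R'_\xi}$.

A union of $\nu$ small sets is small. Hence $[g]\in K(t)$ if and only if $[g]$ fixes every $[R_\xi]$, and $[g']\in K(t')$ if and only if $[g']$ fixes every $[R'_\xi]$. So $\pi$ transports $t$, and Lemma \ref{lemma:transport} applies.
\end{proof}

\section{Automorphisms of $G_\kappa(\mu)$ for $\kappa<\mu$}\label{sec:nonsimple}

In this section $\kappa$ is an arbitrary infinite cardinal. Theorem \ref{thm:regular} always applies to $\kappa^+$. To return from $\kappa^+$ to $\kappa$ we use a version of \cite[Lemma 3.2]{LM}, which we prove here because $\kappa$ may be singular.

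\begin{lemma}\label{lemma:bootstrap}
Let $|A|=\kappa^+$, and let $\sigma$ be an automorphism of $\SB_\kappa(A)$ such that $|C\sd D|\le\kappa$ whenever $\sigma[C]=[D]$. Then $\sigma$ is the identity on $\SB_\kappa(A\sm W)$ for some $W$ of cardinality at most $\kappa$.
\end{lemma}

\begin{proof}
Suppose not, and let $W\subseteq A$ have cardinality at most $\kappa$. Choose $W'$ with $\sigma[W']=[W]$; then $|W'|\le\kappa$. So there is an $e\le[A\sm(W\cup W')]$ with $\sigma e\ne e$. Let $c=e\sm\sigma^{-1}e$ if $\sigma e\not\le e$, and $c=e\sm\sigma e$ otherwise. Then $0\neq c\le e$ and $c\wedge\sigma c=0$. Shrinking $c$, we obtain disjoint sets $C,D\subseteq A\sm W$ of cardinality $\kappa$ with $\sigma[C]=[D]$.

By recursion we get such sets $C_\alpha,D_\alpha$ ($\alpha<\kappa^+$), all pairwise disjoint. Let $C^*=\bigcup_\alpha C_\alpha$ and $\sigma[C^*]=[D^*]$. Then $D^*$ meets every $D_\alpha$, so $|D^*\sm C^*|=\kappa^+$, contrary to the hypothesis.
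\end{proof}

\begin{theorem}\label{thm:nonsimple}
If $|X|>\kappa$, then every normalizing automorphism $\pi$ of $\SB_\kappa(X)$ is trivial.
\end{theorem}

\begin{proof}
Let $A\subseteq X$ have cardinality $\kappa^+$, and let $\pi[A]=[A']$. By Lemma \ref{lemma:homogeneous}(1), $\pi$ induces an isomorphism $\SB_{\kappa^+}(A)\to\SB_{\kappa^+}(A')$, and this is again normalizing. By Theorem \ref{thm:regular} and Remark \ref{rem:index}, it is induced by a bijection from $A$ to $A'$. Composing $\pi$ with the inverse of this bijection and applying Lemma \ref{lemma:bootstrap}, we see that $\pi$ is trivial on some set of cardinality $\kappa^+$. So by Lemma \ref{lemma:homogeneous}(2), for every $C\subseteq X$ with $\kappa\le|C|\le\kappa^+$ we may fix an almost injection $f_C$ which induces $\pi$ on $\SB(C)$. If $C\subseteq C'$, then $f_C$ and $f_{C'}$ agree almost everywhere on $C$.

To glue these maps, fix a subgroup $\Gamma\le\Sym(X)$ of cardinality $\kappa$ which acts freely. For $\gamma\in\Gamma$ choose $\gamma'\in\Sym(X)$ with $[\gamma']=\pi[\gamma]\pi^{-1}$. Call a $\Gamma$-orbit $O$ \emph{good} if $\pi$ is induced on $\SB(O)$ by an everywhere defined injection $e_O\colon O\to X$ such that
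\[
 e_O(\gamma x)=\gamma' e_O(x)\qquad\text{for all }\gamma\in\Gamma,\ x\in O.
\]
Since $O$ is large, two such injections agree at some point by Lemma \ref{lemma:agree}, and therefore everywhere. So $e_O$ is unique. Let $f$ be the union of the maps $e_O$ over all good orbits.

\begin{claim}\label{claim:glue}
If $|C|=\kappa^+$, then $f$ and $f_C$ are defined and equal at all but at most $\kappa$ points of $C$.
\end{claim}

\begin{proof}
Enlarging $C$, we may assume that it is $\Gamma$-invariant. For each $\gamma$, the maps $f_C\circ\gamma$ and $\gamma'\circ f_C$ agree almost everywhere on $C$, by Lemma \ref{lemma:agree}. So on all but at most $\kappa$ orbits $O\subseteq C$, the map $f_C$ is total and satisfies these equations everywhere. Each such $O$ is good, and $f_C$ extends $e_O$ by uniqueness.
\end{proof}

In particular $|X\sm\dom f|\le\kappa$. Call a set $C\subseteq\dom f$ of cardinality $\kappa$ \emph{defective} if $f$ and $f_C$ do not agree almost everywhere on $C$. There are no $\kappa^+$ pairwise disjoint defective sets, as their union would violate Claim \ref{claim:glue}. Remove from $\dom f$ the union of a maximal disjoint family of defective sets, and call the remainder $Z$. Then $|Z|=|X|$, and $Z$ has no defective subset. A maximal disjoint family of two-element subsets of $Z$ on which $f$ is constant has fewer than $\kappa$ members, since the union of $\kappa$ of them would be defective. Removing these too, we may assume that $f$ is injective on $Z$.

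We have $\pi[C_0]=[f(C_0)]$ for all $C_0\subseteq Z$ of cardinality $\kappa$. Let $C\subseteq Z$ be arbitrary, and let $\pi[C]=[D]$. If $f(C)\sm D$ were large, some $C_0\subseteq C$ of cardinality $\kappa$ would have $f(C_0)\cap D=\emptyset$, although $\pi[C_0]\le[D]$. If $D\sm f(C)$ were large, some such $C_0$ would have $\pi[C_0]\le[D\sm f(C)]$, although $f(C_0)\subseteq f(C)$. Both are impossible, so $\pi[C]=[f(C)]$. Thus $\pi$ is trivial on $Z$, and hence trivial by Lemma \ref{lemma:homogeneous}.
\end{proof}

\section{Singular cardinals}\label{sec:singular}

Until Theorem \ref{thm:main}, $\kappa$ is singular. The proof of Theorem \ref{thm:regular} breaks down here, because $\nu$ small errors can add up to a large one. We avoid this by coding all the sets $R_\xi$ as one subset of a product, and showing that normalizing automorphisms respect the product structure.

\begin{definition}
A group $\Gamma$ is \emph{$\kappa$-bounded} if for every function $\ell\colon\Gamma\to\kappa$ there is a $\rho<\kappa$ such that $\set{\gamma}{\ell(\gamma)\le\rho}$ generates $\Gamma$.
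\end{definition}

Note that if $\Gamma$ is $\kappa$-bounded and $\set{\gamma}{\ell(\gamma)\le\rho}$ is a subgroup for every infinite cardinal $\rho<\kappa$, then $\ell$ is bounded in $\kappa$. We have two sources of examples.
\begin{itemize}
\item If $\nu$ is the successor of a regular cardinal, then there is a \emph{J\'onsson group} of cardinality $\nu$, that is, one with no proper subgroup of cardinality $\nu$ (Corson \cite{Corson}; see also Po\'or and Rinot \cite{PR}). If $\nu>\cf\kappa$, such a group is $\kappa$-bounded by the pigeonhole principle.
\item For infinite $\Omega$, the group $\Sym(\Omega)$ is not the union of a chain of at most $|\Omega|$ proper subgroups (Macpherson and Neumann \cite{MN}). So it is $\kappa$-bounded if $|\Omega|\ge\cf\kappa$.
\end{itemize}

\begin{lemma}\label{lemma:product}
Let $\Gamma$ be a $\kappa$-bounded group of infinite cardinality $\nu<\kappa$, acting transitively on a set $\Omega$, and fix $o\in\Omega$. Let $|Y|=\kappa$, let $\Gamma$ act on the second coordinate of $X=Y\times\Omega$, and identify $Y$ with $Y\times\{o\}$. Then for every normalizing automorphism $\pi$ of $\SB(X)$ there is a trivial automorphism $\tau$ such that $\tau^{-1}\pi$ fixes $[Y]$ and commutes with $\Gamma$.
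\end{lemma}

\begin{proof}
Choose $Y'$ with $\pi[Y]=[Y']$, and permutations $\gamma'$ with $[\gamma']=\pi[\gamma]\pi^{-1}$ for $\gamma\in\Gamma$. For $S\subseteq\Gamma$, let $F(S)$ be the free group on the set $S$. Given $w\in F(\Gamma)$, let $\bar w\in\Gamma$ be its value, and let $w'\in\Sym(X)$ be the corresponding word in the permutations $\gamma'$. Put
\[
 E_w=\begin{cases}
 \set{y\in Y'}{w'y\ne y}&\text{if }\bar wo=o,\\
 \set{y\in Y'}{w'y\in Y'}&\text{if }\bar wo\ne o.
 \end{cases}
\]
In the first case $\bar w$ fixes $Y$ pointwise, and in the second it moves $Y$ off itself. So each $E_w$ is small. The point is to bound these sets uniformly.

\begin{claim}
There are a generating set $S$ of $\Gamma$ and a cardinal $\rho<\kappa$ such that $|E_w|\le\rho$ for all $w\in F(S)$.
\end{claim}

\begin{proof}
We first find $g\in\Sym(Y')$ such that
\begin{equation}\label{eq:generic}
 |g(E_w)\sm E_w|=|E_w|\qquad\text{whenever }|E_w|>\nu.
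\end{equation}
Well-order $F(\Gamma)$, and go through the pairs $(\xi,w)$ with $|E_w|>\nu$ and $\xi<|E_w|$ in lexicographic order. At step $(\xi,w)$ choose unused points $a\in E_w$ and $b\in Y'\sm E_w$, and let $g$ exchange them. This is possible because at most $|\xi|+\nu<|E_w|$ points have been used. Let $g$ fix the points which are never chosen.

As $\pi$ is normalizing, $[g]=\pi[g_0]\pi^{-1}$ for some $g_0\in\Sym(Y)$. Choose $h\in\Sym(X)$ with $[h]=\pi[g_0\times\id]\pi^{-1}$. By Lemma \ref{lemma:agree}, $h$ agrees with $g$ on $Y'\sm D$ for some small $D$. Moreover, $[h]$ commutes with every $[\gamma']$. Since $\Gamma$ is $\kappa$-bounded, there is a cardinal $\rho$ with $\nu+|D|\le\rho<\kappa$ such that
\[
 S=\set{\gamma\in\Gamma}{h\gamma'\text{ and }\gamma'h\text{ differ at no more than }\rho\text{ points}}
\]
generates $\Gamma$.

Let $w\in F(S)$. For all but at most $\rho$ points $y\in E_w$, we have $y\notin D$, $w'y\notin D$ and $w'hy=hw'y$. Consider such a $y$. If $\bar wo=o$, then $w'gy=hw'y\ne hy=gy$. If $\bar wo\ne o$, then $w'gy=hw'y=gw'y\in Y'$. In both cases $gy\in E_w$. So $|g(E_w)\sm E_w|\le\rho$, and $|E_w|\le\rho$ by \eqref{eq:generic}.
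\end{proof}

Let $Y''=Y'\sm\bigcup_{w\in F(S)}E_w$. By the claim, $[Y'']=[Y']$. Define
\[
 j\colon Y''\times\Omega\to X,\qquad j(y,\bar wo)=w'y\quad(w\in F(S)).
\]
Let $u,w\in F(S)$ and $y,z\in Y''$. If $\bar uo=\bar wo$, then $u'y=w'y$ because $y\notin E_{u^{-1}w}$. If $\bar uo\ne\bar wo$, then $u'z\ne w'y$ for the same reason. So $j$ is well defined and injective, and $j\circ\bar w=w'\circ j$ for $w\in F(S)$.

Let $N=X\sm\ran j$, and choose $M$ with $\pi[M]=[N]$. The set $N$ is invariant under $\gamma'$ for $\gamma\in S$, and is disjoint from $Y''$. So $[M]$ is fixed by $\Gamma$, and $M\cap Y$ is small. By $\kappa$-boundedness, the cardinals $|\gamma(M)\sd M|$ are bounded in $\kappa$. Therefore $\bigcup_\gamma\gamma(M)$ differs from $M$ by a small set. This union is $\Gamma$-invariant, so it has the form $Y_1\times\Omega$, and $Y_1$ is small because $M\cap Y$ is. Thus $M$ and $N$ are small, and $j$ is an almost bijection.

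Finally, fix a bijection $b\colon Y\to Y''$, and let $\tau$ be induced by $j\circ(b\times\id)$. Then $\tau[Y]=\pi[Y]$, and $\tau[\gamma]\tau^{-1}=\pi[\gamma]\pi^{-1}$ for all $\gamma\in\Gamma$.
\end{proof}

\begin{theorem}\label{thm:singular}
If $\kappa$ is singular and not a strong limit cardinal, and $|X|=\kappa$, then every normalizing automorphism $\pi$ of $\SB(X)$ is trivial.
\end{theorem}

\begin{proof}
Fix a double successor cardinal $\nu$ with $\cf\kappa<\nu<\kappa\le2^\nu$, and a J\'onsson group $\Gamma$ of cardinality $\nu$, acting on itself by left translation. By Lemma \ref{lemma:product}, we may assume that $X=Y\times\Gamma$, and that $\pi$ fixes $[Y]$ and commutes with $\Gamma$. Let $\pi_0$ be the restriction of $\pi$ to $\SB(Y)$.

Suppose that $g,g'\in\Sym(Y)$ and $[g']=\pi_0[g]\pi_0^{-1}$. We check that
\begin{equation}\label{eq:diagonal}
 \pi[g\times\id]\pi^{-1}=[g'\times\id].
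\end{equation}
Let $h$ represent $[g'\times\id]^{-1}\pi[g\times\id]\pi^{-1}$. Then $h$ is the identity almost everywhere on $Y$, and for each $\gamma$ the set where $h\gamma$ and $\gamma h$ differ is small. By $\kappa$-boundedness the cardinalities of these sets are bounded in $\kappa$, so their union is small. Thus for almost every $y\in Y$ we have $h\gamma y=\gamma hy=\gamma y$ for all $\gamma$. As $\Gamma$ is small, $[h]$ is the identity.

Now fix $t\colon Y\to\SP(\Gamma)$ with $\kappa$ many fibers, all large. Let $R=\set{(y,\gamma)}{\gamma\in t(y)}$, choose $R'$ with $\pi[R]=[R']$, and put $t'(y)=\set{\gamma}{(y,\gamma)\in R'}$. A subset of $X$ is small if and only if its projection to $Y$ is small. Hence $[g]\in K(t)$ if and only if $[g\times\id]$ fixes $[R]$, and similarly for $t'$ and $R'$. By \eqref{eq:diagonal}, $\pi_0$ transports $t$. So $\pi_0$ is trivial by Lemma \ref{lemma:transport}, and $\pi$ is trivial by Lemma \ref{lemma:homogeneous}.
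\end{proof}

Combining Theorems \ref{thm:regular}, \ref{thm:nonsimple} and \ref{thm:singular} with Lemma \ref{lemma:reconstruct} and Remark \ref{rem:index}, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\kappa\le\mu$ be infinite cardinals, and suppose that either $\kappa<\mu$ or $\kappa$ is not a strong limit cardinal. Then every automorphism of $G_\kappa(\mu)$ is trivial. Consequently $\Out(G_\kappa(\mu))\cong\ZZ$ if $\kappa=\aleph_0$, and every automorphism of $G_\kappa(\mu)$ is inner if $\kappa>\aleph_0$.
\end{theorem}

\begin{remark}
The remaining quotient $Q=\Sym(\mu)/\Alt(\mu)$ also has outer automorphism group $\ZZ$ when $\mu$ is uncountable. Its center has order $2$, with quotient $G_\omega(\mu)$. The resulting map $\Aut(Q)\to\Aut(G_\omega(\mu))$ is injective, because $Q$ has no subgroup of index $2$. An injection $\mu\to\mu$ with cofinite range defines an endomorphism of $\Sym(\mu)$ (transport a permutation and extend it by the identity), which induces an automorphism of $Q$. Such injections generate the trivial automorphisms of $G_\omega(\mu)$, so the map is also surjective.
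\end{remark}

\section{Outer automorphisms}\label{sec:outer}

In this section $\kappa$ is an uncountable strong limit cardinal, $\theta=\cf\kappa$, and $\seq{\kappa_i}{i<\theta}$ is an increasing sequence of infinite cardinals cofinal in $\kappa$. We build automorphisms as limits of inner ones. This general scheme was used for Calkin algebras by Phillips and Weaver \cite{PW} and by Farah, McKenney and Schimmerling \cite{FMS}. Kellner and Shelah \cite{KS} similarly approximate an automorphism of $\SP(\kappa)/\SI_\kappa$, for inaccessible $\kappa$, by permutations.

To pass limit stages we need the following well-known structure, which amounts to a subadditive coloring of pairs from $\kappa^+$ (see \cite{Todorcevic}). For singular $\kappa$, the principle $\square_\kappa$ provides small clubs $C_\gamma\subseteq\gamma$, for limit $\gamma<\kappa^+$, such that $C_\beta=C_\gamma\cap\beta$ for every $\beta$ in the set $\acc C_\gamma$ of limit points of $C_\gamma$ below $\gamma$.

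\begin{lemma}\label{lemma:matrix}
Suppose that $\kappa$ is regular or that $\square_\kappa$ holds. Then there are small sets $D(\gamma,i)\subseteq\gamma$ $(\gamma<\kappa^+$, $i<\theta)$ such that
\begin{enumerate}[(a)]
\item the sets $D(\gamma,i)$ increase with $i$ and have union $\gamma$;
\item $D(\gamma+1,i)=D(\gamma,i)\cup\{\gamma\}$;
\item if $\beta\in D(\gamma,i)$, then $D(\gamma,i)\cap\beta=D(\beta,i)$;
\item if $\kappa$ is singular, then $|D(\gamma,i)|\le\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by recursion on $\gamma$, and need only consider limit $\gamma$. Call $E\subseteq\gamma$ an \emph{$i$-chain} if $\alpha\in D(\beta,i)$ for all $\alpha<\beta$ in $E$. In that case the sets $D(\beta+1,i)$ ($\beta\in E$) end-extend one another. So it suffices to find small $i$-chains $E_i$, increasing with $i$, of cardinality at most $\kappa_i$ if $\kappa$ is singular, and with union cofinal in $\gamma$. We then put $D(\gamma,i)=\bigcup_{\beta\in E_i}D(\beta+1,i)$.

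If $\kappa$ is regular, fix an increasing sequence $\seq{\gamma_\xi}{\xi<\cf\gamma}$ cofinal in $\gamma$. Let $E_i$ consist of those $\gamma_\xi$ with $\xi\le i$ for which $\set{\gamma_\eta}{\eta\le\xi}$ is an $i$-chain. By regularity, each $\gamma_\xi$ belongs to some $E_i$.

If $\kappa$ is singular, we also maintain that $\acc C_\gamma\subseteq D(\gamma,i)$ whenever $|C_\gamma|\le\kappa_i$. If $\acc C_\gamma$ is cofinal in $\gamma$, let $E_i=\acc C_\gamma$ when $|C_\gamma|\le\kappa_i$, and $E_i=\emptyset$ otherwise. These are $i$-chains by the additional induction hypothesis. If $\acc C_\gamma$ is bounded, then $\cf\gamma=\omega$. Fix an increasing cofinal sequence $\seq{\gamma_n}{n<\omega}$, with $\gamma_0=\max\acc C_\gamma$ if $\acc C_\gamma\ne\emptyset$. Let $E_i$ consist of those $\gamma_n$ for which $\{\gamma_0,\dots,\gamma_n\}$ is an $i$-chain. The additional hypothesis persists, because $\gamma_0\in E_i$ and $\acc C_\gamma$ is either empty or equal to $\acc C_{\gamma_0}\cup\{\gamma_0\}$.
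\end{proof}

We also need infinite products of permutations. Call a sequence $\seq{c_\xi}{\xi<\delta}$ of permutations of a set \emph{graded} if there are ordinals $r_\xi$ such that $r_\eta<r_\xi$ whenever $\xi<\eta$ and $\supp c_\xi$ meets $\supp c_\eta$. Let $w_0=\id$ and $w_{\xi+1}=c_\xi w_\xi$. For limit $\eta\le\delta$, let $w_\eta(x)$ be the eventual value of $w_\xi(x)$, $\xi<\eta$. We call $w_\delta$ the \emph{product} of the sequence.

\begin{lemma}\label{lemma:graded}
The product of a graded sequence is a well defined permutation. It commutes with every permutation which commutes with all the factors. If the sequence is cut into an initial and a final segment, with products $v$ and $w$ respectively, then its product is $wv$. Deleting factors whose supports lie in a set $W$ changes the product at no more than $|W|+\aleph_0$ points.
\end{lemma}

\begin{proof}
Follow the trajectory $w_\xi(x)$ of a point $x$. If it moves at step $\xi$ and next at step $\eta$, then its position in between lies in both supports, so $r_\eta<r_\xi$. Hence it moves only finitely often, and the limits exist and are injective. Similarly, each point $y$ lies in only finitely many supports. By induction, $w_\xi^{-1}(y)$ exists and changes only at the corresponding steps. So the limits are surjective, and only finitely many trajectories visit $y$. Trajectories which never visit $W$ are unaffected by the deletion, which gives the last assertion. The other two follow by induction on the length.
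\end{proof}

\begin{theorem}\label{thm:outer}
Let $\kappa$ be an uncountable strong limit cardinal with $2^\kappa=\kappa^+$, and suppose that $\kappa$ is regular or that $\square_\kappa$ holds. Then $\Out(G_\kappa(\kappa))$ has cardinality $2^{\kappa^+}$.
\end{theorem}

\begin{proof}
Fix sets $D(\gamma,i)$ as in Lemma \ref{lemma:matrix}, and an enumeration $\seq{g_\beta}{\beta<\kappa^+}$ of $\Sym(\kappa)$. Given $s\subseteq\kappa^+$, we define by recursion on $\beta<\kappa^+$ a permutation $v_\beta$, a finite set $T_\beta\subseteq\Sym(\kappa)$, involutions $c_{\beta,i}$ with supports $Z_{\beta,i}$ ($i<\theta$), and a permutation $h_\beta$. All choices are made using a fixed well-ordering, so that these objects depend only on $s\cap\beta$. Writing
\[
 W(\beta,i)=\bigcup\set{Z_{\alpha,j}}{\alpha\in D(\beta,i),\ j\le i},
\]
we require the following.
\begin{enumerate}
\item $v_\beta$ is the product of the $c_{\alpha,i}$ with $\alpha\in s\cap D(\beta,i)$, the pairs $(\alpha,i)$ being ordered lexicographically.
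\item $T_\beta$ consists of $g_\beta$ and $v_\beta g_\beta v_\beta^{-1}$, together with $h_\alpha$ if $\beta=\alpha+1$.
\item $c_{\beta,i}$ commutes with every member of $T_\alpha$ for $\alpha\in D(\beta+1,i)$.
\item $Z_{\beta,i}$ has cardinality $\kappa_i+|D(\beta,i)|$, and is disjoint from $W(\beta,i)$ and from $Z_{\beta,j}$ for $j<i$.
\item $[h_\beta]$ does not commute with $[c_\beta]$, where $c_\beta$ is the product of the $c_{\beta,i}$ ($i<\theta$).
\end{enumerate}

Let us see that this can be done. The sequence in (1) is graded by the second index. Indeed, suppose that $(\alpha,j)$ precedes $(\alpha',i)$ in it and that $j\le i$. Then either $\alpha=\alpha'$, or $\alpha\in D(\beta,i)\cap\alpha'=D(\alpha',i)$. In both cases the supports are disjoint, by (4).

For (3) and (4), note that the set to be avoided is small. This is clear if $\kappa$ is regular, and otherwise it has cardinality at most $\kappa_i+|i|$. Let $\nu=\kappa_i+|D(\beta,i)|$, and let $H$ be the group generated by the sets $T_\alpha$ in (3), so that $|H|\le\nu$. There are $\kappa$ many $H$-orbits which miss the set to be avoided. They fall into at most $2^\nu<\kappa$ isomorphism types of $H$-sets, so $\nu$ of them have the same type. Arrange these in pairs, and let $c_{\beta,i}$ exchange the orbits in each pair by an $H$-isomorphism and its inverse. Finally, (5) is possible because $c_\beta$ has large support and $G(\kappa)$ has trivial center.

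\begin{claim}
If $g\in T_\alpha$ and $\alpha<\delta<\kappa^+$, then $[v_\delta^{-1}gv_\delta]=[v_\alpha^{-1}gv_\alpha]$.
\end{claim}

\begin{proof}
Fix $k$ with $\alpha\in D(\delta,k)$. Delete from $v_\alpha$ and $v_\delta$ all factors with second index less than $k$. Their supports lie in the small set $W(\delta,k)$, so by Lemma \ref{lemma:graded} the classes of the two products do not change. For $i\ge k$ we have $D(\delta,i)\cap\alpha=D(\alpha,i)$. So if $v$ is what remains of $v_\alpha$, then what remains of $v_\delta$ is $wv$, where $w$ is a product of factors $c_{\beta,i}$ with $i\ge k$ and $\alpha\le\beta\in D(\delta,i)$. For each of these $\alpha\in D(\beta+1,i)$. Hence $w$ commutes with $g$, and $(wv)^{-1}g(wv)=v^{-1}gv$.
\end{proof}

We may therefore define $\Phi_s[g]$ to be the eventual value of $[v_\delta^{-1}gv_\delta]$. This is an injective endomorphism of $G(\kappa)$. It is surjective, because $\Phi_s[v_\beta g_\beta v_\beta^{-1}]=[g_\beta]$ by the claim.

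Suppose that $\alpha$ is the least element of $s\sd s'$, say $\alpha\in s'$. The two constructions have the same $v_\alpha$, $c_\alpha$ and $h_\alpha$, while $v_{\alpha+1}$ is $v_\alpha$ for $s$ and $c_\alpha v_\alpha$ for $s'$. By the claim and (5),
\[
 \Phi_s[h_\alpha]=[v_\alpha^{-1}h_\alpha v_\alpha]\ne[v_\alpha^{-1}c_\alpha^{-1}h_\alpha c_\alpha v_\alpha]=\Phi_{s'}[h_\alpha].
\]
So there are $2^{\kappa^+}$ automorphisms. Since $|G(\kappa)|\le\kappa^+$, the theorem follows.
\end{proof}

In $L$, GCH holds and $\square_\kappa$ holds for all uncountable $\kappa$ (see \cite{Jech}). Theorems \ref{thm:main} and \ref{thm:outer}, with Truss's theorem for $\mu=\aleph_0$, thus give a full classification there.

\begin{corollary}
Assume $V=L$, and let $\kappa\le\mu$ be infinite cardinals. Then $G_\kappa(\mu)$ has a nontrivial automorphism if and only if $\kappa=\mu$ is an uncountable limit cardinal.
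\end{corollary}

For instance, ZFC does not decide whether $G_{\aleph_\omega}(\aleph_\omega)$ has an outer automorphism: it has one in $L$, and none if $2^{\aleph_0}>\aleph_\omega$. There is a similar independence at inaccessible cardinals. By \cite[Theorem 5.2]{KST} it is consistent, relative to an inaccessible, that $\kappa$ is inaccessible and every automorphism of $\SP(\kappa)/\SI_\kappa$ is trivial on some large set. By Lemma \ref{lemma:homogeneous}, $G_\kappa(\kappa)$ then has only inner automorphisms.

\begin{remark}
By Lemma \ref{lemma:homogeneous}, the outer automorphisms of Theorem \ref{thm:outer} yield automorphisms of $\SP(\kappa)/\SI_\kappa$ which are trivial on no large set. For inaccessible $\kappa$, the existence of such Boolean automorphisms is the theorem of Kellner and Shelah \cite{KS}. Theorem \ref{thm:outer} adds that they can be normalizing, and covers singular $\kappa$.
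\end{remark}

\section{Strongly compact cardinals}\label{sec:compact}

If $0^\#$ does not exist, then by Jensen's covering theorem every singular strong limit cardinal satisfies the hypotheses of Theorem \ref{thm:outer} (see \cite{Jech}). So large cardinals are needed to rule out outer automorphisms at such a cardinal. We show that they also suffice. Recall that if $\lambda$ is strongly compact, then for every set $P$ there is a $\lambda$-complete ultrafilter on $[P]^{<\lambda}$ which is \emph{fine}, that is, which contains $\set{x}{p\in x}$ for each $p\in P$.

\begin{theorem}\label{thm:compact}
Suppose that $\lambda$ is strongly compact and $\cf\kappa<\lambda<\kappa$. Then every automorphism of $G_\kappa(\kappa)$ is inner.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $\kappa$ is a strong limit cardinal. Let $\theta$ and $\kappa_i$ be as in Section \ref{sec:outer}. Let $\pi$ be a normalizing automorphism of $\SB(\kappa)$, and fix $X\subseteq\kappa$ such that $X$ and $\kappa\sm X$ are large. Composing with an element of $G(\kappa)$, we may assume that $\pi[X]=[X]$. Let $\Phi$ be the automorphism of $G(X)$ induced by $\pi$. By Lemmas \ref{lemma:reconstruct} and \ref{lemma:homogeneous}, it suffices to show that $\Phi$ is inner. Consider the group
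\[
 P=\set{(g,g')\in\Sym(X)\times\Sym(X)}{\Phi[g]=[g']}.
\]
A \emph{filtration} of a subgroup $H\le P$ is an increasing sequence of subgroups $\seq{H_i}{i<\theta}$, with union $H$, such that $|\supp g'|\le\kappa_i$ whenever $(\id,g')\in H_i$.

\begin{claim}
Every small subgroup $H$ of $P$ has a filtration.
\end{claim}

\begin{proof}
Let $J$ be the projection of $H$ to the first coordinate. As $\kappa$ is a strong limit cardinal, there is a small $J$-set $\Omega$ with $|\Omega|\ge\theta$ which contains a copy of every transitive $J$-set. If $|Y|=\kappa$, then the $J$-set $X$ embeds in $Y\times\Omega$ with large complement. We may therefore identify $\kappa$ with $Y\times\Omega$ in such a way that each $g\in J$ is the restriction to $X$ of its action $\hat g$ on the second coordinate.

The group $\Sym(\Omega)$ is small and $\kappa$-bounded. By Lemma \ref{lemma:product} and Remark \ref{rem:index}, there is a $u\in\Sym(\kappa)$ such that $\pi[\hat g]\pi^{-1}=[u\hat gu^{-1}]$ for all $g\in J$. For $(g,g')\in H$, the maps $g'$ and $u\hat gu^{-1}$ then agree almost everywhere on $X$, by Lemma \ref{lemma:agree}. Let $H_i$ consist of the pairs for which they differ at no more than $\kappa_i$ points of $X$. Since $g\mapsto u\hat gu^{-1}$ is a homomorphism, this is a filtration.
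\end{proof}

For each $x\in[P]^{<\lambda}$, fix a filtration $\seq{H^x_i}{i<\theta}$ of the subgroup generated by $x$. Let $U$ be a fine $\lambda$-complete ultrafilter on $[P]^{<\lambda}$, and put
\[
 P_i=\set{p\in P}{\set{x}{p\in H^x_i}\in U}.
\]
Since $\theta<\lambda$, this is a filtration of $P$.

By the theorem of Macpherson and Neumann quoted in Section \ref{sec:singular}, some $P_i$ projects onto $\Sym(X)$ in both coordinates. Then
\[
 N=\set{g}{(g,\id)\in P_i}\quad\text{and}\quad N'=\set{g'}{(\id,g')\in P_i}
\]
are normal subgroups of $\Sym(X)$ contained in $\Sym_\kappa(X)$, and $N'\le\Sym_{\kappa_i^+}(X)$. By Goursat's lemma, $P_i$ defines an isomorphism
\[
 \Psi\colon\Sym(X)/N\to\Sym(X)/N',
\]
and $\Psi$ induces $\Phi$.

Let $\rho=\kappa_i^{+4}$, and let $M/N$ be the preimage of $\Sym_\rho(X)/N'$ under $\Psi$. In the chain of normal subgroups of $\Sym(X)$, the group $M$ has an immediate predecessor and at least three predecessors. By Baer's theorem, $M=\Sym_\sigma(X)$ for some successor cardinal $\sigma<\kappa$. So $\Psi$ induces an isomorphism $G_\sigma(X)\to G_\rho(X)$, and $\SB_\sigma(X)\cong\SB_\rho(X)$ by Lemma \ref{lemma:reconstruct}.

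For regular $\nu\le|X|$, the least cardinality of a subset of $\SB_\nu(X)$ with no supremum is $\nu$. Indeed, smaller families have their union as supremum. An upper bound for $\nu$ disjoint sets of cardinality $\nu$ can always be decreased, by removing from it one point of each set. Hence $\sigma=\rho$. Thus $\Phi$ is induced by an automorphism of $G_\rho(X)$, where $\aleph_0<\rho<|X|$. That automorphism is inner by Theorem \ref{thm:main}, and so $\Phi$ is inner.
\end{proof}

By a theorem of Solovay (see \cite{Jech}), $2^\kappa=\kappa^+$ for every singular strong limit cardinal $\kappa$ above a strongly compact cardinal. So, if strongly compact cardinals are consistent, $\square_\kappa$ cannot be omitted from Theorem \ref{thm:outer}.

\section{Open questions}\label{sec:questions}

The first question asks whether the conclusion of Theorem \ref{thm:compact} can hold at a small strong limit cardinal.

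\begin{question}
Is it consistent, relative to large cardinals, that $\aleph_\omega$ is a strong limit cardinal and every automorphism of $G_{\aleph_\omega}(\aleph_\omega)$ is inner?
\end{question}

The gluing argument in Theorem \ref{thm:nonsimple} uses permutations with full support, so it does not apply to the proper normal subgroups of $G_\kappa(\mu)$.

\begin{question}
For which infinite cardinals $\kappa<\lambda\le\mu$ is every automorphism of $\Sym_\lambda(\mu)/\Sym_\kappa(\mu)$ induced by an almost bijection of $\mu$?
\end{question}

\end{document}
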